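# The Order of Torsion in Symplectic Cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a torsion element of the symplectic cobordism group $MSp_n$ has order at most $\sqrt{n+3}$. We also prove that for every sufficiently large $n$ this group contains a torsion element of order at least $c\sqrt n$, where $c>0$ is an absolute constant. In particular, elements of order four exist in all but finitely many dimensions, and elements of order $2^k$ exist in all dimensions beyond a threshold of size $4^k$.

*Key words and phrases.* Symplectic cobordism ring, Ray's elements, Adams–Novikov spectral sequence, formal group.

## Introduction

Novikov [N] showed that the symplectic cobordism ring $MSp_*$ becomes a polynomial ring once $2$ is inverted, so all its torsion is $2$-primary. The first infinite family of torsion elements is due to Ray [R]. It consists of classes $\theta_1\in MSp_1$ and $\Phi_i\in MSp_{8i-3}$ of order two. Vershinin [V] proved that cobordism with the singularities $\theta_1,\Phi_1,\Phi_2,\Phi_4,\dots$ has no torsion left.

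Higher orders were harder to find. Kochman [K] computed the first hundred stems and found an element of order four in dimension $111$. Anisimov and Vershinin [AV] gave a series of elements of order four in dimensions $8i+95$, $i=1,3,4,\dots$.

Botvinnik and Kochman [BK1] proved that every power of two occurs as an order. Their elements are attached to finite sets of Ray's elements, and a set with $s$ members gives order at least $2^{s/2}$, up to a constant factor. In [BK2] they constructed such elements by Toda brackets and bounded the orders of these particular elements from above.

All these results concern special families. Here we determine, up to a constant factor, the largest order of a torsion element in each large dimension. Denote by $e(n)$ the exponent of the finite group $\operatorname{Tors}MSp_n$.

**Main Theorem.** *(i) For every $n\ge0$ we have $e(n)\le\sqrt{n+3}$.*

*(ii) There are constants $c>0$ and $n_0$ such that $e(n)\ge c\sqrt n$ for every $n\ge n_0$.*

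*Consequently there is a constant $C$ with the following property. For every $k\ge1$, the group $MSp_n$ has no element of order $2^k$ if $n<4^k-3$, and it has one whenever $n\ge C\,4^k$.*

The families of [BK1] reach the rate $\sqrt n$ along a sparse sequence of dimensions. What is new in (ii) is that this rate is reached in every large dimension, in all residue classes modulo $4$. Part (i) shows that the rate cannot be improved. We do not compute $c$ and $n_0$. In particular, the theorem does not decide whether $103$ is the first dimension containing an element of order four.

Our elements are products of up to four connecting homomorphisms, each applied to a long product of classes indexed by Ray's elements. The individual factors are close in spirit to the elements of [BK1], and the formalism is that of the Greek letter construction [MRW]. The geometric input comes from the work of Gorbunov and Ray [GR] on orientations of $Spin$ bundles. The elements are detected by a genus obtained from two different integral formal groups with the same even coordinate, a point of view that goes back to Buchstaber's two-valued formal groups [Bu].

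Chapter 1 contains the necessary facts on Ray's elements and the proof of (i). In Chapter 2 we construct the genus and prove a divisibility theorem for it. The torsion elements are constructed in Chapter 3, and their orders are estimated in Chapter 4.

## Chapter 1. Ray's elements and cobordism with singularities

### 1.1. Preliminary information

Everything is localized at $2$. Let $R=MSp$. This is an $E_\infty$ ring spectrum, and we work with $R$-modules [EKMM], writing $\otimes$ for $\wedge_R$. A module is *pointed* if it is given with a map from $R$, whose class we denote by $1$.

Put
$$M=BP_*R=BP_*[b_1,b_2,\dots],\qquad |b_n|=4n,\qquad |v_i|=d_i=2^{i+1}-2,$$
where the $v_i$ are Hazewinkel's generators. We write $\operatorname{Ext}(-)$ for the cohomology of $BP_*BP$-comodules and $h$ for the $BP$-Hurewicz map. The ring of primitives is $P=\operatorname{Ext}^0(M)=M\cap(R_*\otimes\mathbb Q)$. It is concentrated in degrees divisible by $4$.

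Let $u_1=\theta_1$ and $u_i=\Phi_{2^{i-2}}$ for $i\ge2$, so that $|u_i|=d_i-1$. Let $C_i$ be the cofibre of $u_i:\Sigma^{d_i-1}R\to R$, and put
$$K_m=C_1\otimes\dots\otimes C_m,\qquad K_0=R,\qquad K_\infty=\operatorname{colim}K_m .$$
Thus $K_\infty$ represents cobordism with the singularities $u_1,u_2,\dots$. We use three known facts.

1. $2u_i=0$ for all $i$ [R].
2. $\pi_*K_\infty$ is torsion free and concentrated in even degrees [V].
3. The universal $Spin(3)$ bundle $\mathrm{ad}$ over $\mathbb HP^\infty$ has an $R$-orientation whose Euler class, as a power series in $R^*(\mathbb HP^\infty)=R_*[[y]]$, has $\theta_1$ and all the $\Phi_i$ among its coefficients ([GR]; see also [B, §4]).

The cells of $K_\infty/K_m$ have dimension at least $d_{m+1}$. Hence
$$\pi_nK_m\ \text{ is torsion free, and is zero for odd } n,\quad\text{if } n<d_{m+1}-1. \tag{1.1}$$
The same holds for the product of $K_m$ with any finite module whose cells have even nonnegative dimensions.

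The $M$-module $BP_*C_j$ is free on $1$ and a class $e_j$ of degree $d_j$. Therefore $BP_*K_m$ is free on the products $e_T$, $T\subset\{1,\dots,m\}$. Since $2u_j=0$, there is $w_j\in\pi_{d_j}C_j$ of degree $2$ on the top cell. We write
$$h(w_j)=2e_j+W_j,\qquad W_j\in M .$$

Let $r_i$ and $r_{ij}$ ($i\ne j$) be the operations given by the coefficients of $t_i$ and $t_it_j$ in the $BP_*BP$-coaction. They lower degree by $d_i$ and $d_i+d_j$, and they vanish on primitives. The operation $r_i$ is a derivation, and
$$r_{ij}(xx')=r_{ij}(x)x'+r_i(x)r_j(x')+r_j(x)r_i(x')+x\,r_{ij}(x').$$
The group $M_{d_j}$ is spanned by $v_j$ and decomposables, and $r_jv_j=\pm2$. So $r_j$ takes only even values on $M_{d_j}$.

### 1.2. The modules $K_m$

**Lemma 1.1.** *There are a map $K_m\to R$ with $1\mapsto2^m$ and a map $\mu:K_m\otimes K_m\to K_m$ with $\mu(1\otimes-)=\mathrm{id}$.*

*Proof.* The first map exists because $2u_i=0$.

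We construct $\mu$ by induction. Multiplication by $u_m$ on $C_m$ vanishes on the bottom cell. It therefore factors through the top cell, by some $\zeta\in\pi_{2d_m-1}C_m$. By (1.1), the image of $\zeta$ in $\pi_*K_m$ is zero. The map $\zeta\otimes\mathrm{id}$ from a suspension of $K_{m-1}$ to $C_m\otimes K_{m-1}$ is obtained from this image by the multiplication of $K_{m-1}$, so it is zero too.

Thus $u_m$ acts trivially on $K_m$, and the identity extends to a map $C_m\otimes K_m\to K_m$. Together with the action of $K_{m-1}$ on the factor $K_{m-1}$, this gives $\mu$. ∎

By restriction, $C_l$ and $K_l$ act unitally on $K_m$ for $l\le m$. We never use associativity of these actions.

**Lemma 1.2.** *(a) $\operatorname{Ext}^{>0}(BP_*K_\infty)=0$.*

*(b) The number $r_je_j$ is odd, and $W_j$ is an odd multiple of $v_j$ modulo $(v_1,\dots,v_{j-1})$.*

*Proof.* The spectrum $K_\infty\wedge BP$ is obtained from $K_\infty$ by attaching even cells. Since $\pi_*K_\infty$ is even, $K_\infty$ is a retract of it. This proves (a).

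The retraction gives a pointed map $BP\to K_\infty$. The image of $t_j$ is a class $z\in BP_{d_j}K_\infty$ with $r_jz=1$. This class is a combination of $e_j$ and of the $e_T$ with $T\subset\{1,\dots,j-1\}$. The terms with such $T\neq\emptyset$ are killed by $r_j$ for degree reasons, and the term with $T=\emptyset$ contributes an even number. Hence $r_je_j$ is odd.

It follows that $r_jW_j=-2r_je_j\equiv2\pmod4$, so the coefficient of $v_j$ in $W_j$ is odd. Every other monomial of degree $d_j\equiv2\pmod 4$ contains some $v_l$ with $l<j$. ∎

**Lemma 1.3.** *For all $i$ and $j$ we have $u_iw_j=0$ in $\pi_*K_j$.*

*Proof.* The sphere bundle of the universal $Spin(5)$ bundle is the quaternionic projective bundle $BSp(1)\times BSp(1)\to BSp(2)$. The Euler class of the tautological quaternionic line restricts to a generator on the fibre $S^4$. Its coboundary is therefore a Thom class, and the corresponding Euler class is zero. So every $Spin(5)$ bundle is $R$-orientable (cf. [GR]), and its Euler class vanishes for every orientation.

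Let $L$ be the Hopf bundle over $\mathbb CP^\infty$. Since $L^2\oplus\mathbb R^3$ is a $Spin(5)$ bundle, $L^2$ is $R$-orientable. Let $\chi\in R^2(\mathbb CP^\infty)$ be its Euler class. The bundle $L^2\oplus\mathrm{ad}$ over $\mathbb CP^\infty\times\mathbb HP^\infty$ is also a $Spin(5)$ bundle, so the product of $\chi$ with the Euler class of $\mathrm{ad}$ is zero. Comparing coefficients and using fact 3, we get $u_i\chi=0$ for all $i$.

Put $l=2^j$. It remains to write $w_j$ as a Kronecker product $\langle\chi,a\rangle$ with $a\in(K_j)_{2l}(\mathbb CP^l)$.

In $(R\wedge BP)$-cohomology, $\chi$ is a unit multiple of the series $[2](x)$. The coefficients of this series up to $x^l$ generate the ideal $(2,v_1,\dots,v_j)$. By Lemma 1.2, $h(w_j)$ lies in $(2,v_1,\dots,v_j)BP_*K_j$. Hence $h(w_j)=\langle\chi,a'\rangle$ for some $a'\in(K_j\wedge BP)_{2l}(\mathbb CP^l)$.

By (1.1), the Postnikov section $\tau_{\le2l}K_j$ has even homotopy. So the map $K_j\to\tau_{\le2l}K_j$ extends to a module map on $K_j\wedge BP$. Passing to this Postnikov section changes neither $\pi_{d_j}K_j$ nor $(K_j)_{2l}(\mathbb CP^l)$. The image of $a'$ is the required class $a$. ∎

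For $i>j$, Lemma 1.3 allows us to choose
$$c_{ji}\in\pi_{d_i+d_j}(C_i\otimes K_j)$$
projecting to $w_j$ on the top cell of $C_i$. We write
$$h(c_{ji})=e_i\,h(w_j)+\gamma_{ji},\qquad \gamma_{ji}=\sum_T\gamma_{ji}^Te_T\in BP_*K_j,\qquad \gamma_{ji}^T\in M .$$
Put $n(j,i)=(d_i+d_j)/4=2^{i-1}+2^{j-1}-1$. Distinct pairs $j<i$ give distinct numbers.

**Lemma 1.4.** *The coefficient of $b_{n(j,i)}$ in $\gamma_{ji}^{\emptyset}$ is odd.*

*Proof.* We omit the subscripts of $\gamma$. All the classes $e_T$ in $BP_*K_j$ have degree less than $d_i$. The coefficient of $e_j$ in the equation $r_ih(c_{ji})=0$ gives
$$r_i\gamma^{\{j\}}=-2r_ie_i\equiv2\pmod4 .$$
For degree reasons, the equation $r_{ij}h(c_{ji})=0$ reduces to
$$r_{ij}\gamma^\emptyset+r_i(\gamma^{\{j\}})\,r_j(e_j)=0 .$$
Hence $r_{ij}\gamma^\emptyset\equiv2\pmod4$.

On a decomposable element of $M_{d_i+d_j}$ the value of $r_{ij}$ is divisible by $4$, since $r_i$ and $r_j$ are even on $M_{d_i}$ and $M_{d_j}$. The only polynomial generator in this degree is $b_{n(j,i)}$. The number $r_{ij}b_{n(j,i)}$ is even, because modulo $(2,v_1,v_2,\dots)$ the coaction on the $b_n$ involves only squares of the $t_l$. The assertion follows. ∎

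### 1.3. The upper bound

**Theorem 1.1.** *If $n<4^{k+1}-3$, then $2^k\operatorname{Tors}R_n=0$.*

*Proof.* The class $c_{j,j+1}\in\pi_*(C_{j+1}\otimes C_j\otimes K_{j-1})$ projects to $2\in\pi_0K_{j-1}$ on the top cell of $C_{j+1}\otimes C_j$. Each $C_i$ is self-dual up to suspension, and the duality exchanges the two cells. So $c_{j,j+1}$ defines a map $C_{j+1}\otimes C_j\to K_{j-1}$ with $1\mapsto\pm2$.

By Lemma 1.1 we obtain a map $K_{j+1}\to K_{j-1}$ with $1\mapsto\pm2$. Composing these maps gives
$$K_{2k}\to R,\qquad 1\mapsto\pm2^k .$$
By (1.1), a torsion element of degree $n<d_{2k+1}-1=4^{k+1}-3$ maps to zero in $\pi_nK_{2k}$. Hence it is killed by $2^k$. ∎

Thus an element of order $2^k$ has dimension at least $4^k-3$. This is part (i) of the Main Theorem.

## Chapter 2. A divisibility theorem for characteristic numbers

### 2.1. Formal groups and genera

Let $F$ be a formal group law over a torsion-free $\mathbb Z_{(2)}$-algebra $A$, with inverse $\iota(x)$. Put $N(x)=-x\,\iota(x)$. A series invariant under $\iota$ is a power series in $N$. We call an invariant series $y=x^2+\cdots$ an *even coordinate*.

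A homomorphism $M\to A$ is the same thing as a $2$-typical law together with an even coordinate $y=N+b_1N^2+\cdots$. After Cartier's canonical change of variable, any pair $(F,y)$ therefore defines a homomorphism $M\to A$. Strictly isomorphic pairs give the same values on $P$.

Fix $p\in\{1,2,3,4\}$ and integers $i_0>p+2$ and $s\ge1$. Put
$$J=\{3,\dots,p+2\},\qquad S=\{i_0+2,\dots,i_0+s+1\},$$
$$\Lambda=\mathbb Z_{(2)}[v_j:j\in J],\qquad \mathfrak m=(v_j:j\in J),$$
$$B=\Lambda[\varepsilon_{ji}:j\in J,\ i\in S]/(\varepsilon_{ji}^2),\qquad |\varepsilon_{ji}|=4n(j,i).$$
Let $\beta_1,\beta_2$ be polynomial variables of degrees $4n_1,4n_2$, where
$$n_1=n(3,i_0),\qquad n_2=n(3,i_0+1).$$
Let $g_0:M\to\Lambda$ fix the $v_j$ with $j\in J$ and kill all the other generators.

**Theorem 2.1.** *There is a graded ring homomorphism $g:M\to B[\beta_1,\beta_2]$ with the following properties.*

*(a) Modulo the variables $\varepsilon_{ji},\beta_1,\beta_2$ it is equal to $g_0$.*

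*(b) Modulo $2$, $\mathfrak m$ and products of two of these variables, we have $g(b_{n(j,i)})\equiv\varepsilon_{ji}$ for $j\in J$, $i\in S$, and $g(b_{n_1})\equiv\beta_1$, $g(b_{n_2})\equiv\beta_2$.*

*(c) For every primitive $f\in P$ and all $k_1,k_2\ge0$, the coefficient of $\beta_1^{k_1}\beta_2^{k_2}\prod_{j,i}\varepsilon_{ji}$ in $g(f)$ lies in $2^{\lceil s/2\rceil}\Lambda$.*

To prove it, we construct a pair $(F,y)$ over $B$ which, after inverting $v_3$, is isomorphic to a pair over a much smaller ring.

Let $F_0$ be the law classified by $g_0$, with logarithm $\ell_0$, inverse $\iota_0$ and norm $N_0$. Let $\mathrm{Fr}$ be the endomorphism that squares the variables, and put $L_n(x)=(\mathrm{Fr}^n\ell_0)(x^{2^n})$. Then $L_0=\ell_0$ and
$$L_n=x^{2^n}+\sum_{j\in J}\tfrac12v_j^{2^n}L_{n+j}. \tag{2.1}$$
The coefficient of $x^{2^l}$ in $\ell_0$ has denominator at most $2^{\lfloor l/3\rfloor}$. Therefore
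$$\ell_0'\in1+4\Lambda[[x]],\qquad L_n'\in2^n\Lambda[[x]]. \tag{2.2}$$

**Lemma 2.1.** *Let $A$ be a torsion-free algebra over $\Lambda$ or $\Lambda[v_3^{-1}]$, generated by finitely many elements whose fourth powers vanish. Let $\mathfrak a$ be the ideal they generate. If $H\in x^2\mathfrak a[[x]]$ and $a_n\in\mathfrak a$ for $n\ge2$, then*
$$\ell_0+H+\sum_n a_nL_n/2$$
*is the logarithm of a formal group law over $A$.*

*Proof.* Lift $H$ and the $a_n$ to the polynomial algebra on the given generators, and let $\mathrm{Fr}$ square these generators as well. Put $v_n=0$ for $n\notin J$. By the functional equation lemma [H, §2.2], the solution of
$$\ell(x)=x+H(x)+\sum_{n\ge2}\tfrac12(v_n+a_n)(\mathrm{Fr}^n\ell)(x^{2^n})$$
is the logarithm of an integral law. For $n\ge2$ the image of $\mathrm{Fr}^n\ell$ over $A$ is $\mathrm{Fr}^n\ell_0$, since the fourth powers of the generators vanish. So the image of $\ell$ is the stated series. ∎

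Apply the lemma to $\ell_0+zL_n/2$ over $\Lambda[z]/(z^2)$. Integrality of the inverse shows that
$$\kappa_n:=\tfrac12\bigl(L_n(x)+L_n(\iota_0x)\bigr)\in\Lambda[[x]]\qquad(n\ge2). \tag{2.3}$$

### 2.2. Proof of Theorem 2.1

All choices below are made homogeneously, with $|x|=-2$.

**1. The law over $B$.** For $i\in S$ put $Y_i=N_0^{2^{i-1}}$. Since $N_0\equiv x^2\pmod{\mathfrak m}$, we can write
$$Y_i-x^{2^i}=\sum_{j\in J}v_jG_{ji},$$
assigning each monomial to one $v_j$ that divides it. Then $G_{ji}'\in4\Lambda[[x]]$, and the coefficients of $G_{ji}$ lie in $(2)+\mathfrak m^2$. Put
$$Q_{ji}=G_{ji}-\tfrac12v_j^{2^i-1}L_{i+j}.$$
By (2.1) and (2.2),
$$Y_i=L_i+\sum_jv_jQ_{ji},\qquad Q_{ji}'\in4\Lambda[[x]]. \tag{2.4}$$
By Lemma 2.1, the series
$$\ell=\ell_0-\sum_{j,i}\varepsilon_{ji}Q_{ji}$$
is the logarithm of a law $F$ over $B$.

**2. The smaller ring.** Write $v=v_3$, $\varepsilon_i=\varepsilon_{3i}$ and $\Delta_{ji}=v\varepsilon_{ji}-v_j\varepsilon_i$. In particular $\Delta_{3i}=0$. Define
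$$A=\Lambda[v^{-1}]\bigl[\Delta_{ji},\ 2\varepsilon_i,\ 2\varepsilon_i\varepsilon_{i'}\bigr]\subset B[v^{-1}].$$
The displayed generators have zero fourth powers. Let $\mathfrak a$ be the ideal of $A$ that they generate. Let $\mathfrak j$ be the ideal of $A$ generated by $2$ and the $2\varepsilon_i$. It contains all the $2\varepsilon_{ji}$.

We claim that
$$\text{the coefficient of }\textstyle\prod_{j,i}\varepsilon_{ji}\text{ in any element of }A\text{ is divisible by }2^{\lceil s/2\rceil}. \tag{2.5}$$
Consider a monomial in the generators that contributes to this coefficient, and fix $i\in S$. Either $i$ occurs in a factor $2\varepsilon_i$ or $2\varepsilon_i\varepsilon_{i'}$, or all the $p$ variables $\varepsilon_{ji}$ come from factors $\Delta_{ji}$. In the second case some $\Delta_{ji}$ is repeated, since only $p-1$ of them are nonzero, and $\Delta_{ji}^2=-2vv_j\varepsilon_i\varepsilon_{ji}$. So each index accounts for a factor $2$, and each such factor serves at most two indices. This proves (2.5).

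**3. The law over $A$.** Introduce a new variable $X$ by
$$x=X+a(X),\qquad a=v^{-1}\sum_i\varepsilon_iY_i(X).$$
We have
$$\frac{a^m}{m!}=v^{-m}\sum_{|T|=m}\ \prod_{i\in T}\varepsilon_iY_i,\qquad 2^{\lceil m/2\rceil}\prod_{i\in T}\varepsilon_i\in\mathfrak a\quad(|T|=m\ge1).$$
If $f'\in4\Lambda[[X]]$, then $f^{(m)}$ is divisible by $4(m-1)!$, hence by $2^{\lceil m/2\rceil+1}$. Taylor's formula then gives
$$f(X+a)-f(X)\in2\mathfrak a[[X]].$$

Apply this to $\ell_0-X$ and to the $Q_{ji}$, and use (2.4). We obtain
$$\hat\ell(X):=\ell(X+a)=\ell_0+\sum_i\frac{2\varepsilon_i}{v}\,\frac{L_i}{2}-\sum_{j,i}\frac{\Delta_{ji}}{v}\,Q_{ji}+H, \tag{2.6}$$
where $H\in X^2(\mathfrak j\cap\mathfrak a)[[X]]$. By Lemma 2.1, $\hat\ell$ is the logarithm of a law $\hat F$ over $A$. The substitution $x=X+a$ is a strict isomorphism from $\hat F$ to $F$ over $B[v^{-1}]$.

**4. The inverse of $\hat F$.** Denote the inverse by $\bar X=\iota_0(X)+\delta$, where $\delta\in\mathfrak a[[X]]$. We compute $\sigma=X+\bar X$ modulo $\mathfrak j$.

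Since $\delta^4\in2A[[X]]$, we have $4\delta^m/m\in2A[[X]]$ for all $m\ge1$. The derivative of $\hat\ell-X-H$ lies in $4A[[X]]$. Taylor's formula therefore gives $\hat\ell(\bar X)-\hat\ell(\iota_0X)\equiv\delta\pmod{\mathfrak j}$. From $\hat\ell(X)+\hat\ell(\bar X)=0$, (2.3) and (2.6) we get
$$\delta\equiv\sum_{j,i}\frac{\Delta_{ji}}{v}\rho_{ji}\pmod{\mathfrak j},\qquad \rho_{ji}=Q_{ji}(X)+Q_{ji}(\iota_0X)\in\Lambda[[X]].$$
By (2.4), $\sum_jv_j\rho_{ji}=2Y_i-2\kappa_i$. Hence
$$\sigma\equiv\sigma^0+\sum_{j,i}\varepsilon_{ji}\rho_{ji}\pmod{\mathfrak j},\qquad \sigma^0=X+\iota_0(X). \tag{2.7}$$

The series $\sigma^0$ and $\rho_{ji}$ are invariant under $\iota_0$, so they are series in $N_0$. By (2.2) and (2.4), their derivatives with respect to $X$ are divisible by $4$. We also have
$$\sigma^0\equiv-\sum_jv_jX^{2^j}\pmod{\mathfrak m^2},\qquad N_0'\equiv\sigma^0\not\equiv0\pmod2 .$$
It follows that their derivatives with respect to $N_0$ are divisible by $4$. So modulo $2$ they are series in $N_0^4$.

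The coefficients of $\rho_{ji}$ lie in $(2)+\mathfrak m^2$, and $\sum_jv_j\rho_{ji}\equiv0\pmod2$. By exactness of the Koszul complex of the $v_j$ over $\Lambda/2$, the sum $\sum_j\varepsilon_{ji}\rho_{ji}$ is congruent, modulo the $2\varepsilon_{ji}$, to a combination of the elements
$$v_{j'}\varepsilon_{ji}-v_j\varepsilon_{j'i}=v^{-1}(v_{j'}\Delta_{ji}-v_j\Delta_{j'i})\in A\cap B$$
with coefficients in $\mathfrak m[[N_0^4]]$. Thus (2.7) takes the form
$$\sigma\equiv\sum_{j\in J}v_j\,\sigma_j(N_0)\pmod{\mathfrak j},\qquad \sigma_j(Z)\in(A\cap B)[[Z^4]], \tag{2.8}$$
where $\sigma_j(Z)\equiv Z^{2^{j-1}}$ modulo $2$, $\mathfrak m$ and the $\varepsilon$'s.

**5. The common even coordinate.** Let $N=N(x)$ be the norm for $F$. Define an even coordinate over $B$ by
$$y=N+\sum_{j,i}\varepsilon_{ji}\,N^{2^{i-1}}\sigma_j(N).$$
We show that $y\in A[[X]]$.

Since $a^2\in\mathfrak a[[X]]$, the set $\tilde A=A[[X]]+aA[[X]]$ is a ring. Moreover $\mathfrak j\tilde A\subset A[[X]]$.

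We have $N_0(\bar X)\equiv N_0(X)\pmod{\mathfrak a}$, and fourth powers of elements of $\mathfrak a[[X]]$ are divisible by $2$. Hence $Y_i(\bar X)\equiv Y_i(X)\pmod{2A[[X]]}$, and so
$$\eta:=a(\bar X)-a(X)\in(\mathfrak j\cap\mathfrak a)[[X]].$$
The inverse of $x$ in $F$ is $\bar X+a+\eta$. Therefore
$$N=-X\bar X-a\sigma-a^2-\eta x\equiv-a\sigma\pmod{A[[X]]}. \tag{2.9}$$

The same formula shows that $N-N_0(X)$ lies in the ideal of $\tilde A$ generated by $\mathfrak a$ and $a$. Since $a^4\in2A[[X]]$, we get $N^4\equiv N_0(X)^4\pmod{2\tilde A}$. As $2\varepsilon_{ji}\in\mathfrak j$, we have modulo $A[[X]]$
$$y-N\equiv\sum_{j,i}\varepsilon_{ji}Y_i\,\sigma_j(N_0)=\sum_{j,i}\frac{\Delta_{ji}+v_j\varepsilon_i}{v}\,Y_i\,\sigma_j(N_0)\equiv a\sum_jv_j\sigma_j(N_0)\equiv a\sigma ,$$
where the last congruence is (2.8). Together with (2.9), this gives $y\in A[[X]]$.

**6. Conclusion.** Let $g$ be defined by $F$ and the even coordinate
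$$y^+=y+\beta_1y^{n_1+1}+\beta_2y^{n_2+1}.$$
Property (a) is clear.

On $P$, the map $g$ agrees with the map defined by $(\hat F,y^+)$, which takes values in $A[\beta_1,\beta_2]$. So (c) follows from (2.5).

Finally, $B[\beta_1,\beta_2]/\mathfrak m$ is concentrated in degrees divisible by $4$, so all the $v_l$ map to zero in it. Modulo $\mathfrak m$, the element $g(b_n)$ is therefore the coefficient of $\ell^{2n+2}$ in $y^+$. The coefficients of $Q_{ji}$ are even modulo $\mathfrak m$. Hence, modulo $2$, $\mathfrak m$ and products of variables,
$$y^+\equiv\ell^2+\sum_{j,i}\varepsilon_{ji}\ell^{2^i+2^j}+\beta_1\ell^{2n_1+2}+\beta_2\ell^{2n_2+2}.$$
This proves (b). ∎

## Chapter 3. Construction of the torsion elements

### 3.1. A self-map and its cofibre

Fix $j\in J$ and write $d=d_j$. Let $\mu_j:C_j\otimes K_j\to K_j$ be the unital action of Lemma 1.1, and put
$$\varphi_0=\mu_j(w_j\otimes-):\Sigma^dK_j\to K_j .$$
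Choose $m\ge j$ with $d_{m+1}>2d+\dim K_j+3$, where $\dim$ denotes the dimension of the top cell. Put
$$V=K_j\otimes K_m,\qquad \varphi=\varphi_0\otimes\mathrm{id}.$$
Let $Y_0$ be the cofibre of $\varphi_0$. Then $Y=Y_0\otimes K_m$ is the cofibre of $\varphi$. (The series $Y_i$ of Chapter 2 will not be needed again.)

The $M$-module $BP_*V$ is free of finite rank, and $\varphi$ acts on it as $W_j$ modulo $2$. Let $D$ be the determinant of $\varphi$ on $BP_*V$, and let $\varphi^*$ be the adjugate, so that $\varphi\varphi^*=D$. Then $D$ is congruent modulo $2$ to a power of $W_j$. In particular $\varphi$ is injective, and $BP_*Y=BP_*V/\varphi$.

Since $V\otimes\mathbb Q$ is a free $R\otimes\mathbb Q$-module, the characteristic polynomial of $\varphi$ has coefficients in $P$. Hence $D\in P$, and $\varphi^*$ is a map of comodules.

**Lemma 3.1.** *The groups $\operatorname{Ext}^{>0}(M[D^{-1}])$ are killed by $2^{j+m}$.*

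*Proof.* Let $C_j$ act on the factor $K_j$ of $V$, and let $K_{j-1}$ act on the factor $K_m$. This gives a map $K_j\otimes V\to V$ whose restriction to $w_j$ is $\varphi$. By Lemma 1.3, $u_i\varphi=0$ for all $i$. So $\varphi$ extends over $C_i\otimes V$, and $\varphi^l$ factors through $V\to K_l\otimes V$.

Let $z\in\operatorname{Ext}^{>0}(M)$. By Lemma 1.2(a), $z$ maps to zero in $\operatorname{Ext}(BP_*K_l)$ for large $l$. Then $\varphi^l(z\cdot1)=0$ in $\operatorname{Ext}(BP_*V)$, and hence $D^lz\cdot1=0$. A map $V\to R$ with $1\mapsto2^{j+m}$ now gives $2^{j+m}D^lz=0$. ∎

**Lemma 3.2.** *There is a pointed map $\nu:K_j\otimes Y\to Y$ with $\nu(w_j\otimes-)=0$.*

*Proof.* Let $Z$ be the cofibre of $w_j:\Sigma^dR\to C_j$. We first construct a pointed map $Z\otimes Y_0\to Y$.

The module $Z\otimes Y_0$ is obtained from $C_j\otimes K_j$ in two stages. First one cones off the maps
$$w_j\otimes1:\Sigma^dK_j\to C_j\otimes K_j,\qquad 1\otimes\varphi_0:\Sigma^dC_j\otimes K_j\to C_j\otimes K_j .$$
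Then one attaches the even cells of $\Sigma^{2d+2}K_j$.

Start with the composite $C_j\otimes K_j\xrightarrow{\mu_j}K_j\to V\to Y$. It kills the first of the two maps, because $\mu_j(w_j\otimes1)=\varphi_0$.

For the second, compare $\mu_j(1\otimes\varphi_0)$ with $\varphi_0\mu_j$. Rationally, $C_j$ is free on $1$ and $w_j$. Both maps restrict to $\varphi_0$ on the first summand and to $\varphi_0^2$ on the second. By (1.1) and the choice of $m$, the group of maps $\Sigma^dC_j\otimes K_j\to V$ is torsion free. So the two maps agree in $V$, and they vanish in $Y$.

The obstructions on the remaining cells lie in odd homotopy groups of $Y$, in degrees at most $2d+1+\dim K_j$. In this range $\pi_*V$ is even and torsion free, and $\varphi$ is injective on it. So these groups are zero, and the required map exists.

The multiplication of $K_m$ now gives a pointed map $Z\otimes Y\to Y$. Restricting it to $C_j\otimes Y$ gives a pointed map that kills $w_j$. Precomposing with the unital action of $K_{j-1}$ on the factor $K_m$ of $Y$ gives $\nu$. ∎

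The map $\nu$ induces an $M$-bilinear pairing $BP_*K_j\times BP_*Y\to BP_*Y$, which we denote by a dot.

**Lemma 3.3.** *For any integers $i_1,\dots,i_l>j$ there is $\alpha\in\pi_*Y$ with*
$$h(\alpha)=\gamma_{ji_1}\cdot(\gamma_{ji_2}\cdot(\cdots(\gamma_{ji_l}\cdot1))).$$

*Proof.* Given $\alpha\in\pi_*Y$, consider $(1\otimes\nu)(c_{ji}\otimes\alpha)\in\pi_*(C_i\otimes Y)$. Its projection to the top cell of $C_i$ is $\nu(w_j\otimes\alpha)=0$. So it comes from some $\alpha'\in\pi_*Y$, and $h(\alpha')=\gamma_{ji}\cdot h(\alpha)$. Now use induction, starting with $\alpha=1$. ∎

By choosing lifts on basis elements, we lift the pairing to an $M$-bilinear pairing $BP_*K_j\times BP_*V\to BP_*V$ with $1\cdot1=1$.

### 3.2. The elements

We now restore the index $j$, writing $V_j,Y_j,\varphi_j,D_j$, and we put $D=\prod_{j\in J}D_j$.

By Lemma 1.2(b), the element $2$ and the $D_j$, $j\in J$, form a regular sequence in $M$. Their images under $g_0$, which we denote by the same letters, form a regular sequence in $\Lambda$. Therefore
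$$E=\Lambda/(D_j:j\in J)$$
is a free $\mathbb Z_{(2)}$-module of finite rank.

**Lemma 3.4.** *There are module maps $\psi_j:V_j\to\Sigma^{l_j}R$ such that*
$$f=\prod_{j\in J}g_0\bigl(\psi_j\varphi_j^*(1)\bigr)$$
*is nonzero in $E$.*

*Proof.* Let $U$ be the tensor product, over $\Lambda\otimes\mathbb Q$, of the modules $BP_*V_j\otimes_M(\Lambda\otimes\mathbb Q)$. The operators $\varphi_j,\varphi_j^*$ on $U$ commute and have positive degrees. The products $\varphi_j\varphi_j^*=D_j$ form a regular sequence on $U$. Hence multiplication by $\prod_j\varphi_j^*$ is an injection
$$U/(\varphi_j:j\in J)U\longrightarrow U/(D_j:j\in J)U .$$
The element $1\otimes\dots\otimes1$ is nonzero in the source for degree reasons. So some coordinate of its image is nonzero in $E\otimes\mathbb Q$, where we use homogeneous bases of the free modules $\pi_*V_j\otimes\mathbb Q$. Since $V_j$ is finite, a nonzero multiple of each coordinate function is realized by a module map. ∎

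The element $\psi_j\varphi_j^*(1)$ is a nonzero primitive of degree $|D_j|-d_j-l_j$. Hence $d_j+l_j\equiv0\pmod4$.

All the choices made so far in this chapter depend only on $p$. We now fix $i_0$ so large that $d_{i_0}$ exceeds the degrees of the $D_j$, of the matrix entries of $\varphi_j^*$ and $\psi_j$, and of the structure constants of the lifted pairings. By Theorem 2.1(a), $g=g_0$ on all these elements. From now on, a *constant* is a number independent of $s$, $k_1$ and $k_2$.

Let $s\ge1$ and $k_1,k_2\ge0$. For each $j\in J$, apply Lemma 3.3 to the sequence consisting of the members of $S$. For $j=3$, add to this sequence $k_1$ copies of $i_0$ and $k_2$ copies of $i_0+1$. We obtain classes $\alpha_j\in\pi_*Y_j$. Let $\partial:Y_j\to\Sigma^{d_j+1}V_j$ be the connecting map, and define
$$x_j=\psi_j\,\partial\alpha_j\in R_*,\qquad x=\prod_{j\in J}x_j .$$

Each $x_j$ has degree $|\alpha_j|-d_j-l_j-1\equiv3\pmod4$, so it is torsion. Thus $x$ is a torsion element of degree
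$$|x|=\sum_{j\in J,\ i\in S}(d_i+d_j)+4(k_1n_1+k_2n_2)-\sum_{j\in J}(d_j+l_j+1)\equiv-p\pmod4. \tag{3.1}$$

Let $\tilde\alpha_j\in BP_*V_j$ be the lift of $h(\alpha_j)$ given by the formula of Lemma 3.3 for the lifted pairing. Put
$$z_j=\psi_j\varphi_j^*(\tilde\alpha_j)\in M,\qquad z=\prod_jz_j .$$
Let $\lambda:B[\beta_1,\beta_2]\to\Lambda$ be the coefficient of the monomial
$$\mathbf m=\beta_1^{k_1}\beta_2^{k_2}\prod_{j,i}\varepsilon_{ji}.$$

**Lemma 3.5.** *The element $\lambda g(z)$ is an odd multiple of $f$.*

*Proof.* Apply $g$ to the coordinates of $\bigotimes_j\tilde\alpha_j$ and take the coefficient of $\mathbf m$. Since $\bigotimes_j\tilde\alpha_j$ and $\mathbf m$ have the same degree, the result has degree zero. So it equals $\omega\cdot1\otimes\dots\otimes1$ for some $\omega\in\mathbb Z_{(2)}$. By the choice of $i_0$ we get $\lambda g(z)=\omega f$.

We may compute $\omega$ modulo $\mathfrak m$ and the basis elements of positive degree. By the choice of $i_0$, the pairings preserve the submodules generated by these. On the quotients, $\gamma_{ji}$ acts as multiplication by $g(\gamma_{ji}^\emptyset)$. Hence $\omega$ is the coefficient of $\mathbf m$ in the corresponding product of the elements $g(\gamma_{ji}^\emptyset)$, reduced modulo $\mathfrak m$.

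Modulo $\mathfrak m$ these factors have no constant terms. Their number equals the number of variables in $\mathbf m$, counted with multiplicity. So only their linear terms contribute. By Lemma 1.4 and Theorem 2.1(b), the linear term of each factor is an odd multiple of the unique variable of the same degree. Therefore $\omega$ is odd. ∎

## Chapter 4. Elements of large order in every large dimension

We estimate the order of $x$ in the Adams–Novikov spectral sequence
$$E_2^{*,*}=\operatorname{Ext}^{*,*}(M)\Longrightarrow R_* .$$

**Lemma 4.1.** *If $t\equiv2\pmod4$, then $E_2^{0,t}=0$ and $2E_2^{1,t}=0$.*

*Proof.* The first assertion holds because $P$ is concentrated in degrees divisible by $4$.

Every element of $E_2^{1,t}$ is the coboundary of some $a/2^l\in M\otimes\mathbb Q/\mathbb Z$, where $a\in M_t$ is primitive modulo $2^l$. Let $(F,y)$ be the universal pair over $M$. The strict isomorphism $x\mapsto-\iota(x)$ preserves the norm. It carries $(F,y)$ to the pair classified by the automorphism of $M$ that multiplies $M_t$ by $(-1)^{t/2}$. Hence $a\equiv-a\pmod{2^l}$, and $a/2^l$ has order at most two. ∎

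**Theorem 4.1.** *There is a constant $C_0$ such that the order of $x$ is at least $2^{s/2-C_0}$.*

*Proof.* The maps $\psi_j$ and $\psi_j\varphi_j^*/D_j$ send the short exact sequence of comodules
$$0\to BP_*V_j\xrightarrow{\ \varphi_j\ }BP_*V_j\to BP_*Y_j\to0$$
to the sequence
$$0\to M\to M[D_j^{-1}]\to M[D_j^{-1}]/M\to0 .$$
By the geometric boundary theorem [Ra, Theorem 2.3.4], $x_j$ is represented in $E_2^{1,*}$, up to sign, by the coboundary of $z_j/D_j$.

The tensor product over $M$ of the complexes $M\to M[D_j^{-1}]$ gives a sequence of comodules
$$0\to M\to\bigoplus_jM[D_j^{-1}]\to\dots\to M[D^{-1}]\to\mathcal H\to0, \tag{4.1}$$
where $\mathcal H=\operatorname{colim}_l M/(D_j^l:j\in J)$. It is exact because the $D_j$ form a regular sequence. Let $\delta^p:\operatorname{Ext}^0(\mathcal H)\to\operatorname{Ext}^p(M)$ be its iterated coboundary.

The coboundary for the $j$-th factor is induced by the projection of the complex $M\to M[D_j^{-1}]$ onto $M$. The map $\delta^p$ is induced by the tensor product of these projections. By multiplicativity, $x$ is therefore represented by
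$$\pm\,\delta^p(z/D)\in E_2^{p,t},\qquad t=|x|+p\equiv0\pmod4 .$$

Suppose that $2^kx=0$. Then $2^k\delta^p(z/D)$ is zero or is hit by a differential. Only differentials of odd length occur, and $p\le4$. So the only possible source is $E_3^{p-3,t-2}$, with $p=3$ or $4$. By Lemma 4.1,
$$2^{k+1}\delta^p(z/D)=0\quad\text{in }E_2 .$$

By Lemma 3.1, the groups $\operatorname{Ext}^{>0}$ of all the localizations in (4.1) are killed by a constant power of $2$. Break (4.1) into short exact sequences. Their long exact sequences give a constant $C_1$ such that $2^{k+C_1}z/D$ lies in the image of
$$\operatorname{Ext}^0(M[D^{-1}])=P[D^{-1}].$$
This means that for some $l\ge1$ and some primitive $f_1\in P$,
$$2^{k+C_1}zD^{l-1}\equiv f_1\pmod{(D_j^l:j\in J)}\quad\text{in }M .$$

Apply $\lambda g$ to this congruence. The map $\lambda$ is $\Lambda$-linear, and $g(D_j)\in\Lambda$. By Theorem 2.1(c), $\lambda g(f_1)$ is divisible by $2^{\lceil s/2\rceil}$. By Lemma 3.5 we obtain
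$$2^{k+C_1}fD^{l-1}\in\bigl(2^{\lceil s/2\rceil},\ D_j^l:j\in J\bigr)\subset\Lambda .$$
Since $2$ and the $D_j$ form a regular sequence in $\Lambda$, we may cancel $D^{l-1}$. This gives
$$2^{k+C_1}f\in2^{\lceil s/2\rceil}E .$$

The element $f$ is a fixed nonzero element of the free $\mathbb Z_{(2)}$-module $E$. Let $2^{C_2}$ be the largest power of $2$ dividing it. Then $k+C_1+C_2\ge s/2$, which proves the theorem. ∎

**Proof of the Main Theorem.** Part (i) is Theorem 1.1.

For (ii), fix $p\in\{1,2,3,4\}$. The numbers $n_1=2^{i_0-1}+3$ and $n_2=2^{i_0}+3$ are coprime. So every integer not less than $n_1n_2$ has the form $k_1n_1+k_2n_2$ with $k_1,k_2\ge0$. The first sum in (3.1) is at most a constant times $2^s$. Hence there is a constant $C_3$ such that every
$$n\equiv-p\pmod 4,\qquad n\ge C_32^s,$$
is the degree of one of the elements $x$ constructed with this value of $s$.

Given a large $n\equiv-p\pmod4$, take the greatest such $s$. Then $2^s>n/(2C_3)$, and Theorem 4.1 gives
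$$e(n)\ge2^{s/2-C_0}\ge2^{-C_0}\sqrt{n/(2C_3)} .$$
The four values of $p$ cover all residue classes modulo $4$. This proves (ii).

Finally, all torsion in $MSp_*$ is $2$-primary. So $MSp_n$ contains an element of order exactly $2^k$ if and only if $e(n)\ge2^k$. The last assertion now follows from (i) and (ii). ∎
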